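\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Generalized Carleman operators]{Spectral theory of generalized Carleman operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Hankel operator in $L^2(\R_+)$ with kernel $P(\ln t)t^{-1}$, where $P$ is a real polynomial. D.~R.~Yafaev described the spectrum of $H$ and proved the limiting absorption principle with the weight $\la\ln t\ra^{-\sigma}$, $\sigma>1/2$. We give a short self-contained proof of his theorem. The original proof of the limiting absorption principle rests on a stationary phase analysis of the eigenfunctions of $H$. We replace this analysis by one elementary inequality: after $H$ is transformed into a differential operator in a variable $x$, the operator $\ln t$ controls the weight $\la x\ra$ away from zero momentum. No wave operators or eigenfunction asymptotics are needed.
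\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
An integral operator in $L^2(\R_+)$ is called a Hankel operator if it has the form
\begin{equation}
(Hu)(t)=\int_0^\infty h(t+s)u(s)\,ds .
\label{eq:H}\end{equation}
The basic example is the Carleman operator, for which $h(t)=t^{-1}$. The Mellin transform turns it into multiplication by $\pi/\cosh(\pi\xi)$.

For kernels behaving like multiples of $t^{-1}$ at zero and at infinity, J.~S.~Howland \cite{How} excluded the singular continuous spectrum by the Mourre method. Scattering theory for perturbations of the Carleman operator was constructed by D.~R.~Yafaev \cite{Ycar}. Weighted Hankel operators were treated by E.~Fedele and A.~Pushnitski \cite{FP} and, recently, by T.~Ma, Y.~Lu and C.~Zu \cite{MLZ}. The operators in all these papers are bounded.

\medskip

{\bf 1.2.}
This paper concerns the unbounded operators with kernels
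\begin{equation}
h(t)=P(\ln t)\,t^{-1},\qquad P(X)=X^n+p_{n-1}X^{n-1}+\dots+p_0,\quad p_m\in\R .
\label{eq:h}\end{equation}
We first define $H$ by \eqref{eq:H} on the set $\mathcal D$ of functions whose Mellin transforms lie in $C_0^\infty(\R)$. It is essentially self-adjoint there (see \cite{Ydiag} or subsection~4.1), and we keep the letter $H$ for its closure. Put $\la x\ra=(1+x^2)^{1/2}$. Our aim is a simple proof of the following result of Yafaev \cite[Theorem~1.1]{Y}.

\begin{theorem}\label{main}
The Hankel operator $H$ with kernel \eqref{eq:h}, $n\ge1$, has the following properties.
\begin{enumerate}[\rm(i)]
\item
It has no singular continuous spectrum. Zero and infinity are the only possible accumulation points of its eigenvalues.
\item
Let $\sigma>1/2$ and $0<\alpha<\min\{\sigma-1/2,1\}$. Let $\Delta\subset\R\setminus\{0\}$ be a compact interval free of eigenvalues of $H$. Then the function
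\[
\la\ln t\ra^{-\sigma}(H-z)^{-1}\la\ln t\ra^{-\sigma}
\]
is H\"older continuous in norm, with exponent $\alpha$, on each of the two sets $\Re z\in\Delta$, $0<\pm\Im z\le1$, and hence up to $\Delta$.
\item
The absolutely continuous spectrum is $\R$, with multiplicity $1$, if $n$ is odd. It is $[0,\infty)$, with multiplicity $2$, if $n$ is even.
\item
For odd $n$, every eigenvalue has multiplicity at most $(n-1)/2$. For even $n$, the bound is $n/2-1$ for positive eigenvalues and $n/2$ for negative ones. Zero is not an eigenvalue.
\end{enumerate}
\end{theorem}

\medskip

{\bf 1.3.}
The only earlier proof known to us is that of \cite{Y}; it is outlined again in the survey \cite{Ysur}. There $H$ is transformed into a differential operator $B=D^n+V$ in $L^2(\R)$, and scattering theory is applied to $B$. This does not yield (ii), because the usual weight $\la x\ra$ for $B$ grows exponentially in the Mellin variable and is not dominated by any power of $\la\ln t\ra$. For this reason an eigenfunction expansion of $B$ is constructed in \cite{Y}, the eigenfunctions of $H$ are written as conditionally convergent oscillatory integrals, and these integrals and their derivatives in the spectral parameter are estimated by the stationary phase method.

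Our main observation is that all this can be avoided. In the variable $x$, the principal part of the operator $\ln t$ is comparable to $\la x\ra D$. So $\ln t$ does control $\la x\ra$, up to an arbitrarily small loss in the exponent, once the momentum $D$ is separated from zero (Lemma~\ref{weight}). This suffices, since the resolvent of $B$ near a point $\lambda\ne0$ requires a weight only at momenta $k$ with $k^n$ close to $\lambda$.

The rest of the proof also becomes shorter. We write $B$ as a product of $n$ first order factors, which shows at once that the coefficients of $V$ are $O(x^{-2})$. With this decay, a single Fredholm equation gives all four assertions.

The transformations themselves are due to Yafaev. The reduction by the Mellin transform and the equality $\ker H=\{0\}$ come from \cite{Ydiag}, and the change of variables and the gauge factor come from \cite{Y}. Section~2 adapts the classical stationary scheme of S.~T.~Kuroda \cite{Kur} and S.~Agmon \cite{Ag}; compare \cite{Y4} and \cite[Section~2]{Y}. Localization in the energy is a familiar device of that theory, and the argument on a half-line in subsection~2.2 is of Levinson's type \cite[Chapter~3]{CL}. We prove everything we use, apart from textbook facts such as the Kato--Rellich theorem, the Fredholm alternative, Stone's formula and the three lines theorem. The asymptotic formulas of \cite{Y} for eigenfunctions and for $e^{-iHT}$ are not part of Theorem~\ref{main}, and we do not recover them.

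\medskip

{\bf 1.4.}
Section~2 deals with the operator $B$. In Section~3 we reduce a degenerate differential operator to $B$. In Section~4 we pass to Hankel operators, compare the two weights and finish the proof.

\medskip

{\bf 1.5.}
We write $D=-i\,d/dx$, $D_\xi=-i\,d/d\xi$ and $\hat f(k)=(2\pi)^{-1/2}\int e^{-ikx}f(x)\,dx$. The Sobolev spaces on $\R$ are denoted by $\mathsf H^m$, the $L^2$ norm by $\|\cdot\|$, and $(f,g)=\int f\bar g$ whenever the integral converges. The space $L^2_\rho$ has the norm $\|f\|_\rho=\|\la x\ra^\rho f\|$. By the Schwarz inequality,
\begin{equation}
\|\la x\ra^\alpha f\|_{L^1}\le C\|f\|_\rho,\qquad \rho>\alpha+1/2 .
\label{eq:L1}\end{equation}
If $\chi\in C_0^\infty(\R)$, then $\chi(D)$ is the convolution with a Schwartz function, and so it is bounded in every $L^2_\rho$.

\section{Differential operators with decaying coefficients}

{\bf 2.1.}
Consider the operator
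\begin{equation}
B=D^n+V,\qquad V=\sum_{m=0}^{n-1}b_m(x)D^m,\qquad |b_m(x)|\le C\la x\ra^{-2},
\label{eq:B}\end{equation}
where the $b_m$ are smooth and $V$ is symmetric on $C_0^\infty(\R)$. By the Kato--Rellich theorem, $B$ is self-adjoint on $\mathsf H^n$ and $C_0^\infty(\R)$ is a core. Put $R(z)=(B-z)^{-1}$ and $R_0(z)=(D^n-z)^{-1}$.

Throughout this section, $\Delta\subset\R\setminus\{0\}$ is a compact interval and
\[
\Pi_\pm=\{z:\ \Re z\in\Delta,\ 0\le\pm\Im z\le1\}.
\]
Real points of $\Pi_\pm$ are written as $\lambda\pm i0$. Let $d$ be the number of real roots of the equation $k^n=\lambda$, $\lambda\in\Delta$. Thus $d=1$ for odd $n$. For even $n$, we have $d=2$ if $\lambda>0$ and $d=0$ if $\lambda<0$. Fix a real function $\chi\in C_0^\infty(\R\setminus\{0\})$ equal to $1$ in a neighborhood of the set $\{k\in\R: k^n\in\Delta\}$. Fix also numbers $0<\alpha<\rho-1/2<1$, and put
\[
\|f\|_*=\|f\|+\|\chi(D)f\|_\rho .
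\]
Note that $\|f\|_*\le C\|f\|_\rho$.

\begin{theorem}\label{diff}
Let $B$ be the operator \eqref{eq:B}.
\begin{enumerate}[\rm(a)]
\item
The interval $\Delta$ contains finitely many eigenvalues of $B$, each of multiplicity at most $(n-d)/2$.
\item
If $\Delta$ contains no eigenvalues, then
\begin{equation}
\big|\big((R(z)-R(z'))f,g\big)\big|\le C|z-z'|^\alpha\|f\|_*\|g\|_*
\label{eq:LAP}\end{equation}
for all non-real $z,z'$ in the same rectangle $\Pi_\pm$.
\item
In this case the part of $B$ in $\Delta$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\Delta;\mathbb C^d)$.
\end{enumerate}
\end{theorem}

We begin with the free resolvent. On each rectangle $\Pi_\pm$, the roots $\zeta_1,\dots,\zeta_n$ of the equation $\zeta^n=z$ can be chosen as smooth functions of $z$. For $\Im z\ne0$ they are not real, so each $\Im\zeta_j$ keeps its sign. Put $x_j=-\infty$ if this sign is positive and $x_j=+\infty$ if it is negative. Expanding $k^m(k^n-z)^{-1}$ in partial fractions, we get
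\begin{equation}
(D^mR_0(z)f)(x)=\frac in\sum_{j=1}^n\zeta_j^{m+1-n}\int_{x_j}^xe^{i\zeta_j(x-y)}f(y)\,dy,\qquad 0\le m<n .
\label{eq:R0}\end{equation}
The exponentials are bounded by $1$ on the intervals of integration. Hence for $f\in L^2_\rho\subset L^1$ we can let $z\to\lambda\pm i0$ by dominated convergence. This defines $R_0(z)f$ for all $z\in\Pi_\pm$, and both \eqref{eq:R0} and the equation $(D^n-z)R_0(z)f=f$ remain valid.

The integral kernel $G_m(x,y;z)$ of \eqref{eq:R0} is bounded, and its derivative in $z$ is $O(\la x-y\ra)$. Therefore
\begin{equation}
|G_m(x,y;z)-G_m(x,y;z')|\le C|z-z'|^\alpha\la x\ra^\alpha\la y\ra^\alpha,\qquad z,z'\in\Pi_\pm .
\label{eq:G}\end{equation}
Put $K(z)=VR_0(z)$. The kernel of $\la x\ra^\rho K(z)\la x\ra^{-\rho}$ is continuous in $z$ and is bounded by $C\la x\ra^{\rho-2}\la y\ra^{-\rho}$. This bound is square integrable because $1/2<\rho<3/2$. So $K(z)$ is compact in $L^2_\rho$ and is norm continuous on $\Pi_\pm$.

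We also need the identity
\begin{equation}
\Im\big(R_0(z)f,\,f+K(z)f\big)=\pm\pi\sum_{k\in\R,\ k^n=\lambda}\frac{|\hat f(k)|^2}{n|k|^{n-1}},\qquad z=\lambda\pm i0,
\label{eq:Im}\end{equation}
for $f\in L^2_\rho$. If $z$ is not real, then by the symmetry of $V$ the left-hand side equals $\int\Im(k^n-z)^{-1}|\hat f(k)|^2dk$. Since $\hat f$ is continuous, this Poisson integral tends to the right-hand side as $z\to\lambda\pm i0$.

\medskip

{\bf 2.2.}
Next we study the homogeneous equation.

\begin{lemma}\label{hom}
Let $z\in\Pi_\pm$, $f\in L^2_\rho$ and $f+K(z)f=0$. Then $\psi=R_0(z)f$ belongs to $\mathsf H^n$ and $B\psi=z\psi$. If $z=\lambda\pm i0$, then also $\hat f(\zeta_j)=0$ for all real $\zeta_j$, and
\begin{equation}
|\psi(x)|\le C\la x\ra^{-1}\|f\|_{L^1}
\label{eq:dec}\end{equation}
with $C$ independent of $f$ and of $\lambda\in\Delta$.
\end{lemma}

\begin{proof}
Let $z=\lambda\pm i0$. The equality $f=-K(z)f$ gives $|f(y)|\le C\la y\ra^{-2}\|f\|_{L^1}$. By \eqref{eq:Im}, $\hat f(\zeta_j)=0$ if $\zeta_j$ is real. For such $j$, the integral in \eqref{eq:R0} is therefore the same for $x_j=+\infty$ and for $x_j=-\infty$. Taking $x_j$ of the same sign as $x$, we bound it by $C\la x\ra^{-1}\|f\|_{L^1}$. The other integrals are convolutions of $f$ with exponentially decaying functions, and so they are bounded by $C\la x\ra^{-2}\|f\|_{L^1}$. This proves \eqref{eq:dec}.

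Thus $\psi\in L^2$, which is obvious for non-real $z$. In both cases $D^n\psi=z\psi+f\in L^2$ and $(B-z)\psi=f+K(z)f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff}\,{\rm(a)}]
Let $B\psi=\lambda\psi$, $\lambda\in\Delta$, and put $f=(D^n-\lambda)\psi=-V\psi\in L^2_\rho$. The Fourier transform shows that $R_0(\lambda+i\varepsilon)f\to\psi$ in $L^2$ as $\varepsilon\to+0$. Hence $\psi=R_0(\lambda+i0)f$ and $f+K(\lambda+i0)f=0$, so that Lemma~\ref{hom} applies.

Normalized eigenfunctions with eigenvalues in $\Delta$ are bounded in $\mathsf H^n$. Since $\|f\|_{L^1}\le C\|\psi\|_{\mathsf H^n}$, they satisfy $|\psi(x)|\le C\la x\ra^{-1}$ with a common constant. They thus form a precompact set in $L^2$, which cannot contain an infinite orthonormal system.

Exactly $(n-d)/2$ roots of $\zeta^n=\lambda$ have $\Im\zeta_j>0$. Suppose that the multiplicity of $\lambda$ is greater than this number. Then for any $N>0$ there is an eigenfunction $\psi\ne0$ such that
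\[
\int_{-\infty}^Ne^{-i\zeta_jy}f(y)\,dy=0\qquad\text{whenever }\Im\zeta_j>0 .
\]
In \eqref{eq:R0} we may now take $x_j=N$ for these $j$ and, by Lemma~\ref{hom}, $x_j=+\infty$ for all the others. It follows that $|D^m\psi(x)|\le C\int_N^\infty|f|\,dy$ for $x\ge N$ and $m<n$. Since $f=-V\psi$, we obtain
\[
\int_N^\infty|f|\,dy\le C_1N^{-1}\int_N^\infty|f|\,dy ,
\]
where $C_1$ does not depend on $N$ or $\psi$. For $N>C_1$, the function $f$, and with it $\psi$, vanishes on $[N,\infty)$. Uniqueness for the Cauchy problem gives $\psi=0$, a contradiction.
\end{proof}

\medskip

{\bf 2.3.}
From now on $\Delta$ contains no eigenvalues. By Lemma~\ref{hom}, the operator $I+K(z)$ is injective in $L^2_\rho$ for all $z\in\Pi_\pm$. By the Fredholm alternative it is invertible. Its inverse is norm continuous, and hence uniformly bounded, on $\Pi_\pm$.

For $\Im z\ne0$ and $f\in L^2$, put $f_z=(D^n-z)R(z)f=f-VR(z)f$. Then
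\begin{equation}
R(z)f=R_0(z)f_z,\qquad f_z+K(z)f_z=f,\qquad f-f_z\in L^2_\rho .
\label{eq:fz}\end{equation}

\begin{proof}[Proof of Theorem~\ref{diff}\,{\rm(b)}]
On the support of $1-\chi$ we have $|k^n-z|\ge c\la k\ra^n$ with $c>0$ for all $z\in\Pi_\pm$. This has two consequences.

First, \eqref{eq:LAP} holds with $R_0$ in place of $R$. Indeed,
\[
(R_0(z)f,g)=\big(R_0(z)\chi(D)f,\chi(D)g\big)+\big(R_0(z)(I-\chi(D)^2)f,g\big).
\]
The first term is covered by \eqref{eq:G} and \eqref{eq:L1}. The second is Lipschitz in $z$ with constant $C\|f\|\,\|g\|$.

Second, the operators $R_0(z)(I-\chi(D)):L^2\to\mathsf H^n$ are uniformly bounded. As $V:\mathsf H^n\to L^2_\rho$ is bounded, the splitting $f=\chi(D)f+(I-\chi(D))f$ gives $\|K(z)f\|_\rho\le C\|f\|_*$. By \eqref{eq:fz}, $f-f_z=(I+K(z))^{-1}K(z)f$. Therefore
\[
\|f_z\|_*\le\|f\|_*+C\|f-f_z\|_\rho\le C\|f\|_* .
\]

These two facts imply \eqref{eq:LAP}, because by the resolvent identity and \eqref{eq:fz}
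\begin{align*}
\big((R(z)-R(z'))f,g\big)&=(z-z')\big(R_0(z')f_{z'},R_0(\bar z)g_{\bar z}\big)\\
&=\big((R_0(z)-R_0(z'))f_{z'},g_{\bar z}\big). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff}\,{\rm(c)}]
For $f\in L^2_\rho$, the vector $f_z=(I+K(z))^{-1}f\in L^2_\rho$ is continuous on the closed rectangle $\Pi_+$. Define $\Psi(\lambda):L^2_\rho\to\mathbb C^d$ by
\[
\Psi(\lambda)f=\big\{(n|k|^{n-1})^{-1/2}\,\widehat{f_{\lambda+i0}}(k)\big\}_{k\in\R,\ k^n=\lambda}.
\]
This map is bounded. It is onto because $I+K(\lambda+i0)$ is invertible. The function $(R(z)f,f)=(R_0(z)f_z,f_z+K(z)f_z)$ extends continuously to $\Pi_+$, and by \eqref{eq:Im} its imaginary part at $\lambda+i0$ is $\pi|\Psi(\lambda)f|^2$. Let $E$ be the spectral measure of $B$. Stone's formula gives
\[
(E(X)f,f)=\int_X|\Psi(\lambda)f|^2d\lambda
\]
for all Borel sets $X\subset\Delta$. Hence the map $E(X)f\mapsto\mathbf 1_X(\lambda)\Psi(\lambda)f$ extends to an isometry of $E(\Delta)L^2$ into $L^2(\Delta;\mathbb C^d)$ that takes $B$ to multiplication by $\lambda$.

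Let $\varphi$ be orthogonal to its range. Then, for almost every $\lambda$, the vector $\varphi(\lambda)$ is orthogonal to $\Psi(\lambda)f$ for all $f$ in a countable dense subset of $L^2_\rho$. Since $\Psi(\lambda)$ is bounded and onto, $\varphi=0$.
\end{proof}

\section{Degenerate differential operators}

Let $Q$ be a real monic polynomial of degree $n$. On $C_0^\infty(\R)$, consider the symmetric operator
\begin{equation}
A=vQ(D_\xi)v,\qquad v(\xi)=\big(\pi/\cosh(\pi\xi)\big)^{1/2}.
\label{eq:A}\end{equation}
The arithmetic mean $a$ of the roots of $Q$ is real, and
\[
Q(X+a)=(X-a_1)\cdots(X-a_n),\qquad a_1+\dots+a_n=0 .
\]
Put
\[
w=v^{2/n},\qquad x(\xi)=\int_0^\xi\frac{d\eta}{w(\eta)},\qquad (Lg)(x(\xi))=w(\xi)^{1/2}e^{-ia\xi}g(\xi).
\]
The map $\xi\mapsto x(\xi)$ is a diffeomorphism of $\R$, and we use it to identify functions of $x$ with functions of $\xi$. Primes denote derivatives in $\xi$. As $w$ is comparable to $e^{-\pi|\xi|/n}$, we have
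\begin{equation}
d\xi=w\,dx,\quad D=wD_\xi,\quad \la x\ra\le Cw^{-1},\quad w'=-\pi n^{-1}w\tanh(\pi\xi).
\label{eq:w}\end{equation}
The operator $L$ is unitary in $L^2(\R)$ and maps $C_0^\infty(\R)$ onto itself.

\begin{lemma}\label{Liou}
The operator $B=LAL^*$ has the form \eqref{eq:B}. Zero is not an eigenvalue of its closure.
\end{lemma}

\begin{proof}
Put $\nu_j=j-(n+1)/2$. Then
\begin{equation}
B=w^{(n+1)/2}\,Q(D_\xi+a)\,w^{(n-1)/2}=\prod_{j=1}^nw^{1-\nu_j}(D_\xi-a_j)w^{\nu_j},
\label{eq:fac}\end{equation}
where $j$ increases from left to right, so that adjacent powers of $w$ cancel. The $j$-th factor equals $D-\beta_j$ with $\beta_j=a_jw+i\nu_jw'$. By \eqref{eq:w} and induction, $D^l\beta_j$ is $w^{l+1}$ times a polynomial in $\tanh(\pi\xi)$. Hence $D^l\beta_j=O(\la x\ra^{-l-1})$ for all $l\ge0$.

Now expand $(D-\beta_1)\cdots(D-\beta_n)$. The coefficient of $D^{n-1}$ is $-\sum\beta_j$, which is zero because $\sum a_j=\sum\nu_j=0$. The lower coefficients are sums of products of the $\beta_j$ and their derivatives. Each product contains at least two factors or at least one derivative, and so it is $O(\la x\ra^{-2})$.

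Finally, let $B\psi=0$ with $\psi\in\mathsf H^n$. By \eqref{eq:fac}, the function $g=w^{(n-1)/2}\psi$ satisfies $Q(D_\xi+a)g=0$. Since $\int|g|^2d\xi=\int w^n|\psi|^2dx<\infty$, the Fourier transform shows that $g=0$.
\end{proof}

\section{Hankel operators. Proof of the main theorem}

{\bf 4.1.}
We take the Mellin transform in the form
\[
(Mu)(\xi)=(2\pi)^{-1/2}\int_0^\infty t^{-1/2+i\xi}u(t)\,dt .
\]
It maps $L^2(\R_+)$ unitarily onto $L^2(\R)$ and turns multiplication by $\ln t$ into $D_\xi$. By the reflection formula for the gamma function, $\Gamma(1/2-i\xi)=v(\xi)e^{i\vartheta(\xi)}$ with a smooth real function $\vartheta$. Put $F=e^{i\vartheta}M$. The next lemma is taken from \cite{Ydiag}, and its proof follows the computation in \cite[Section~2]{Ysur}.

\begin{lemma}\label{Mellin}
There is a real monic polynomial $Q$ of degree $n$ such that $Hu=F^*AFu$ for all $u\in\mathcal D$, where $A$ is the operator \eqref{eq:A}.
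\end{lemma}

\begin{proof}
The linear map $Q\mapsto\int_0^\infty e^{-\mu}Q(X-\ln\mu)\,d\mu$ preserves the leading term of a real polynomial, and so it is bijective. Let $Q$ be the preimage of $P$. Then
\[
h(t)=\int_0^\infty e^{-\mu t}Q(-\ln\mu)\,d\mu .
\]
Take $u_1\in\mathcal D$ and $u_2\in C_0^\infty(\R_+)$, and put $g_j=vFu_j$. The functions $Mu_j$ are in the Schwartz class. Mellin inversion and the formula $\int_0^\infty e^{-\mu t}t^{-1/2-i\xi}dt=\Gamma(1/2-i\xi)\mu^{-1/2+i\xi}$ give
\[
\int_0^\infty e^{-\mu t}u_j(t)\,dt=\mu^{-1/2}\,\hat g_j(-\ln\mu).
\]
Setting $k=-\ln\mu$, we obtain
\[
\int_0^\infty\!\!\int_0^\infty h(t+s)u_1(s)\overline{u_2(t)}\,ds\,dt=\int_{-\infty}^\infty Q(k)\hat g_1(k)\overline{\hat g_2(k)}\,dk=(AFu_1,Fu_2).
\]
Fubini's theorem applies here because
\[
\int_0^\infty e^{-\mu(t+s)}|Q(-\ln\mu)|\,d\mu\le C(ts)^{-1/2}\la\ln t\ra^n\la\ln s\ra^n ,
\]
while $t^{1/2}u_j(t)$ decays faster than any power of $\la\ln t\ra$. Since $u_2$ is arbitrary, the lemma follows.
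\end{proof}

The unitary operator $U=LF$ maps $\mathcal D$ onto $C_0^\infty(\R)$, which is a core for the operator $B$ of Lemma~\ref{Liou}. Hence $H$ is essentially self-adjoint on $\mathcal D$, and
\begin{equation}
H=U^*BU .
\label{eq:HB}\end{equation}

\medskip

{\bf 4.2.}
The following inequality takes the place of the eigenfunction asymptotics of \cite{Y}.

\begin{lemma}\label{weight}
Let $\chi\in C_0^\infty(\R\setminus\{0\})$ and $0<\rho<\sigma\le2$. Then
\[
\|\chi(D)Uu\|_\rho\le C\|\la\ln t\ra^\sigma u\| .
\]
\end{lemma}

\begin{proof}
Put $r=2\rho/\sigma<2$. Suppose that $\la\ln t\ra^2u\in L^2(\R_+)$, that is, $g=Mu\in\mathsf H^2$. We have $Uu=e^{\phi}g$, where $\phi=\frac12\ln w+i\vartheta-ia\xi$. The function $\phi''$ is bounded, by \eqref{eq:w} and the estimate
\[
|\vartheta''(\xi)|\le|(\ln\Gamma)''(1/2-i\xi)|=\Big|\sum_{m=0}^\infty(m+1/2-i\xi)^{-2}\Big|\le C .
\]
In particular, $|\phi'|\le C\la\xi\ra$. Since $d/dx=w\,d/d\xi$,
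\[
\frac{d^2}{dx^2}\,Uu=w^2e^{\phi}\Big(\frac d{d\xi}+\phi'+\frac{w'}w\Big)\Big(\frac d{d\xi}+\phi'\Big)g .
\]
Now $|e^\phi|^2dx=d\xi$ and $\la x\ra\le Cw^{-1}$, and $w$ decays exponentially in $\xi$. Therefore
\[
\|D^2Uu\|_r^2\le C\int_{-\infty}^\infty w^{4-2r}\la\xi\ra^4\big(|g|^2+|g'|^2+|g''|^2\big)\,d\xi\le C\|\la\ln t\ra^2u\|^2 .
\]
As $\chi$ vanishes near zero, $\chi(D)=\chi_1(D)D^2$ with $\chi_1(k)=k^{-2}\chi(k)\in C_0^\infty(\R)$. The operator $\chi_1(D)$ is bounded in $L^2_r$. So the operators
\[
T(\tau)=\la x\ra^{r\tau}\chi(D)U\la\ln t\ra^{-2\tau}
\]
are uniformly bounded on the line $\Re\tau=1$. The same is obvious on the line $\Re\tau=0$. For $u\in L^2(\R_+)$ and $f\in L^2(\R)$ with compact supports in $(0,\infty)$ and $\R$, the function $(T(\tau)u,f)$ is entire and is bounded between these lines. By the three lines theorem $T(\sigma/2)$ is bounded, as claimed.
\end{proof}

\medskip

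{\bf 4.3.}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{eq:HB}, it suffices to check (i), (iii) and (iv) for $B$. Theorem~\ref{diff}\,(a) and Lemma~\ref{Liou} give (iv) and the assertion about eigenvalues in (i). Zero and the eigenvalues form a closed countable set, which carries no continuous spectral measure. Theorem~\ref{diff}\,(c) applies to every compact interval in the complement of this set. This proves the rest of (i), and also (iii).

In (ii) we may assume that $\sigma\le3/2$, since larger $\sigma$ give the same range of $\alpha$. Choose $\rho$ with $\alpha+1/2<\rho<\sigma$, and choose $\chi$ as in subsection~2.1. Lemma~\ref{weight} shows that
\[
\|U\la\ln t\ra^{-\sigma}u\|_*\le C\|u\|,\qquad u\in L^2(\R_+).
\]
Substitute $f=U\la\ln t\ra^{-\sigma}u_1$ and $g=U\la\ln t\ra^{-\sigma}u_2$ into \eqref{eq:LAP}. In view of \eqref{eq:HB}, we get
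\[
\big\|\la\ln t\ra^{-\sigma}\big((H-z)^{-1}-(H-z')^{-1}\big)\la\ln t\ra^{-\sigma}\big\|\le C|z-z'|^\alpha
\]
for all non-real $z,z'$ in the same rectangle $\Pi_\pm$. This is (ii).
\end{proof}

\end{document}
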